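\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newenvironment{proof}{\noindent{\em Proof:} }{\hfill$\Box$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\TP}{\mathcal{TP}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eps}{\varepsilon}

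\begin{document}

\title{Existence and number of additive Reed-Muller families closed under duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chains of $\Z_2\Z_4$-additive codes with the parameters of the binary Reed-Muller codes are studied, under the requirement that the chain be closed under duality for the standard inner product. It is shown that every additive Hadamard code is the first order code of such a family, with exactly four exceptions, of binary lengths $8$, $8$, $16$ and $32$. In the quaternary case an asymptotic formula is obtained for the number of nonequivalent families of binary length $2^m$. This number is $2^{(1/8+o(1))4^m}$, while the construction of Pujol, Rif\`a and Solov'eva gives $\lfloor (m+1)/2\rfloor$ families.
\end{abstract}

\section{Introduction}

The binary Reed-Muller code $RM(r,m)$ is $\Z_4$-linear for $r=0,1,2,m-1,m$ \cite{Ham} and for no other $r$ \cite{Hou}. Nevertheless, $\Z_4$-linear codes with its parameters exist for every $r$ \cite{Sol}. In \cite{PRS}, Pujol, Rif\`a and Solov'eva built $\lfloor (m+1)/2\rfloor$ nested families $\{\mathcal{RM}_s(r,m)\}$ of such codes, one for each quaternary Hadamard code. These families are closed under duality for a signed inner product, the Kronecker one. For the standard inner product, their theorem only says that the dual family is monomially equivalent to the original. The codes were classified in \cite{PPV}. In \cite{PRR}, nested families with both binary and quaternary coordinates were constructed; the theorems there give parameters and inclusions, but not duality.

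The extension to mixed alphabets and the uniqueness of the codes are both proposed as problems in \cite{PRS}. They lead to two natural questions. Which additive Hadamard codes belong to a family closed under the standard duality? How many families are there?

We answer the first question for every length and every alphabet (Theorem~\ref{th:exist}). For quaternary codes we answer the second one up to a factor $1+o(1)$ (Theorem~\ref{th:count}). In particular, the number $F(m)$ of nonequivalent quaternary families satisfies
\[
\log_2F(m)=\frac18\Big(4^m-\binom{2m}{m}\Big)+O(m2^m).
\]
We know of no earlier estimate of this number.

The paper is organized as follows. In Section~\ref{s2} we define the families and give a twisted Plotkin construction. In Section~\ref{s3} we use it to settle the existence problem. In Section~\ref{s4} we count the quaternary families, and Section~\ref{s5} contains some conclusions.

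\section{Constructions of additive codes}\label{s2}

\subsection{Additive codes}

An \emph{additive code} is a subgroup of $V=\Z_2^\alpha\times\Z_4^\beta$. Its binary length is $n=\alpha+2\beta$. Weights and distances in $V$ are Lee weights and distances, and $|\vy|$ is the Hamming weight of a binary vector. Duality refers to the standard inner product
\[
\ip{\vu}{\vv}=2\sum_{j\le\alpha}u_jv_j+\sum_{j>\alpha}u_jv_j\in\Z_4 .
\]
It is preserved by monomial maps, that is, by permutations and sign changes of coordinates. Let $\vz$ be the only vector of weight $n$. For a group $G$, put $G[2]=\{g:2g=0\}$.

Let $\res(\vc)$ be the quaternary part of $\vc$ reduced modulo two. For $\vy\in\Z_2^\beta$ we write $2\vy$ for $(\mathbf 0|2\vy)\in V$. The \emph{residue} and \emph{torsion} codes of $\C$ are $R(\C)=\res(\C)$ and $T(\C)=\{\vy:2\vy\in\C\}$. We have $R(\C)\subset T(\C)$ and $T(\C^\perp)=R(\C)^\perp$. If $\C$ is self-orthogonal and contains $\vz$, then $\ip{\vc}{\vc}=\ip{\vc}{\vz}=0$ shows that $R(\C)$ is doubly even.

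From now on $n=2^m$, and
\[
b_r=\tbinom mr,\quad k_r=b_0+\dots+b_r,\quad d_r=2^{m-r},\quad r^*=m-1-r,\quad h=\lfloor\tfrac{m-1}2\rfloor .
\]

\begin{defi}[Reed-Muller family]
A \emph{family} of length $2^m$ is a chain of additive codes $0=\C_{-1}\subset\C_0\subset\dots\subset\C_m=V$ such that, for $0\le r\le m$,
\begin{enumerate}
\item $|\C_r|=2^{k_r}$;
\item the minimum distance of $\C_r$ is exactly $d_r$;
\item $\C_r^\perp=\C_{r^*}$.
\end{enumerate}
Two families are \emph{equivalent} if one monomial map sends the first chain to the second.
\end{defi}

It follows that $\C_0=\{\mathbf 0,\vz\}$, that $\C_{m-1}$ is the even code, and that $\C_1$ and $\C_{m-2}$ are, after the Gray map, a Hadamard and an extended perfect code. So for $\alpha=0$ these are the six properties in the main theorem of \cite{PRS}, now with the standard inner product.

Put $R_r=R(\C_r)$, $T_r=T(\C_r)$, $\delta_r=\dim R_r$, $t_r=\dim T_r$ and $\gamma_r=t_r-\delta_r$. Then $T_r=R_{r^*}^\perp$ and $\gamma_r=\gamma_{r^*}$. We call $L_r=\C_r/\C_{r-1}$ the $r$-th \emph{layer}. It has order $2^{b_r}$, so as a group it is determined by the dimension of the binary space $Z_r=L_r[2]/2L_r$.

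The additive Hadamard codes are known \cite{Kro,PRV,KV}. Up to monomial equivalence, those of length $2^m$ are
\[
\begin{array}{lll}
\Ha_{m,s}\cong\Z_4^{s+1}\times\Z_2^{m-1-2s},&\alpha=0,&0\le s\le (m-1)/2,\\
\Ha'_{m,s}\cong\Z_4^{s}\times\Z_2^{m+1-2s},&\alpha=2^{m-s},&0\le s\le m/2.
\end{array}
\]
We recall the reason, since it will be used later. Such a code $\Ha$ contains $\vz$, and its other nonzero words have weight $n/2$. Attach the character $(-1)^{c_j}$ to a binary coordinate and the two characters $i^{\pm c_j}$ to a quaternary one. These $n$ characters add up to $n$ at $\mathbf 0$, to $-n$ at $\vz$, and to $0$ elsewhere. Hence they are the characters $\chi$ of $\Ha$ with $\chi(\vz)=-1$, each one occurring once, and the pair $(\Ha,\vz)$ determines the code.

\subsection{The twisted Plotkin construction}

The following is an additive form of Forney's twisted squaring construction \cite{For}. The two halves may have different alphabets.

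\begin{defi}[Twisted Plotkin construction]
Given additive codes $\A'\subset\A$ and $\B'\subset\B$, and an isomorphism $\theta:\A/\A'\to\B/\B'$, put
\[
\TP(\theta)=\{(\va|\vb)\in\A\times\B:\ \theta(\va+\A')=\vb+\B'\}.
\]
\end{defi}

\begin{prop}\label{p:tp}
The code $\TP(\theta)$ has $|\A||\B'|$ words. If $\A,\B$ have distance $d$ and $\A',\B'$ have distance $2d$, then it has distance $2d$. Its dual is $\TP(\theta^\vee)$, where $\theta^\vee:\A'^\perp/\A^\perp\to\B'^\perp/\B^\perp$ is defined by $\ip{\va}{\va'}+\ip{\theta\va}{\theta^\vee\va'}=0$.
\end{prop}
\begin{proof}
The code contains $\A'\times\B'$, and every other word has both halves nonzero. The pairings of $\A/\A'$ with $\A'^\perp/\A^\perp$ and of $\B/\B'$ with $\B'^\perp/\B^\perp$ are perfect, so $\theta^\vee$ is a well defined isomorphism. The two codes are orthogonal, and the product of their sizes is the size of the whole space.
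\end{proof}

If $m$ is even, the \emph{middle layer} $L_{m/2}=\C_h^\perp/\C_h$ inherits a nondegenerate inner product. An \emph{anti-isometry} is an isomorphism that changes the sign of the inner product.

\begin{prop}\label{p:glue}
Let $\{\A_r\}$ and $\{\B_r\}$ be families of length $2^{m-1}$, and let $\theta_r$ be an isomorphism between their $r$-th layers, for $0\le r\le h$. If $m$ is odd, assume that $\theta_h$ is an anti-isometry. Put $\theta_{r^*}=\theta_r^\vee$. Then the codes $\C_r=\TP(\theta_r)$, $0\le r<m$, and the whole space form a family of length $2^m$.
\end{prop}
\begin{proof}
For odd $m$ the hypothesis means $\theta_h^\vee=\theta_h$, so the definition is consistent. We have $\C_{r-1}\subset\A_{r-1}\times\B_{r-1}\subset\C_r$, and $\C_0=\{\mathbf 0,\vz\}$. The rest follows from Proposition~\ref{p:tp}.
\end{proof}

The anti-isometries will come from the next lemma.

\begin{lemm}\label{l:mid}
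Let $m$ be even, and suppose that $T_h$ is doubly even and contains $\one$. Then the middle layer is an orthogonal sum $G\perp Z$, where $G$ is free over $\Z_4$, $2Z=0$, and the inner product on $Z\cong Z_{m/2}$ is alternating. The quadratic space $(G/2G,\ip{\vc}{\vc}/2)$ is isometric to $(T_h^\perp/T_h,\,|\vy|/2\bmod2)$.

If $8\mid\beta$, then $G$ is an orthogonal sum of planes with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Two such middle layers which are isomorphic as groups are anti-isometric, and every isometry between their spaces $Z_{m/2}$ is induced by an anti-isometry.
\end{lemm}
\begin{proof}
Write $L$ for the middle layer and let $\vc\in\C_h^\perp$. The vector $\res(\vc)\in T_h^\perp$ has even weight. Since $\vc\perp\vz$, so does the binary part of $\vc$. Hence $\ip{\vc}{\vc}=|\res(\vc)|\bmod4$. Moreover, $2\vc\in\C_h$ exactly when $\res(\vc)\in T_h$. Thus $L/L[2]\cong T_h^\perp/T_h$, and $\ip{\vc}{\vc}=0$ on $L[2]$. A maximal free subgroup $G$ is nondegenerate modulo two, so we can take $Z=G^\perp$.

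If $8\mid\beta$, then $T_h$ lies in a doubly even self-dual code \cite{MST}, and therefore $T_h^\perp/T_h$ is hyperbolic. A hyperbolic pair lifts to $\ve,\vf\in G$ with $\ip\ve\ve=\ip\vf\vf=0$ and, after a change of sign, $\ip\ve\vf=1$. We split off this plane and repeat. Finally, $\ve\mapsto\ve$, $\vf\mapsto-\vf$ is an anti-isometry of a plane; nondegenerate alternating spaces of equal dimension are isometric; and on $Z$ isometries and anti-isometries coincide.
\end{proof}

\section{Reed-Muller families closed under duality}\label{s3}

Put $f_{m,s}(X)=(1+X^2)^s(1+X)^{m-2s}$.

\subsection{Quaternary families}

We say that a family with $\alpha=0$ is of \emph{class} $Q(m,s)$ if
\[
T_{r-1}\subset R_r\ \text{ for all }r,\qquad \sum_r\gamma_rX^r=f_{m-1,s},
\]
and if, when $m$ is even, $T_h$ is doubly even. Then $\C_1$ is equivalent to $\Ha_{m,s}$. Also, $\C_r$ has the same type as $\mathcal{RM}_s(r,m)$, because the two constructions of \cite{PRS} multiply $\sum\gamma_rX^r$ by $1+X$ and by $1+X^2$.

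For $\vc\in\C_r$ we have $2\vc\in\C_{r-1}$ exactly when $\res(\vc)\in T_{r-1}$. So in class $Q(m,s)$, with $K_r=T_r/R_r$, the maps $\vy\mapsto2\vy$ and $\partial=\res$ give an exact sequence
\begin{equation}\label{e:seq}
0\longrightarrow K_r\longrightarrow Z_r\stackrel{\partial}{\longrightarrow}K_{r-1}\longrightarrow0 .
\end{equation}
We regard $K_r$ as a subspace of $Z_r$. Note that $\sum\dim(Z_r)X^r=f_{m,s}$.

\begin{prop}\label{p:Q}
There is a family of class $Q(3,0)$, and one of class $Q(m,s)$ for all $m\ge4$ and $0\le s\le(m-1)/2$.
\end{prop}
\begin{proof}
For $Q(3,0)$ take $\C_1=\langle1111,2200,2020\rangle$. For $m\ge4$ we apply Proposition~\ref{p:glue} to two copies of a family $\{\A_r\}$ of class $Q(m-1,\max\{s-1,0\})$. In this proof $R_r,T_r,L_r,Z_r,K_r$ and their dimensions refer to $\{\A_r\}$. For odd $m$, Lemma~\ref{l:mid} applies to its middle layer $L_h$.

First we choose automorphisms $\varphi_r$ of $Z_r$, $0\le r\le h$, with $\varphi_h$ an isometry if $m$ is odd. Writing $J_r=K_r\cap\varphi_r^{-1}K_r$, we require:
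\begin{description}
\item[(P)] $\varphi_r$ fixes $J_r$ pointwise, and each element of $J_{r-1}$ is $\partial\zeta$ for some $\zeta\in Z_r$ fixed by $\varphi_r$.
\end{description}
If $s=0$ we take the identity, so $J_r=K_r$. If $s>0$, define $c_r$ by $\sum c_rX^r=Xf_{m-3,s-1}$, so that $\gamma_r=c_r+c_{r+1}$. We go down from $r=h$. Suppose that $K_r$ has a basis $\ve_1,\ve_2,\dots$, whose first $c_r$ vectors are called moving. Complete it to a basis of $Z_r$ with $\vf_1,\dots,\vf_{\gamma_{r-1}}$. Let $\varphi_r$ exchange $\ve_i$ and $\vf_i$ for $i\le c_r$ and fix the other basis vectors. As a basis of $K_{r-1}$ take the $\partial\vf_i$, where the moving ones are the $c_{r-1}$ vectors with $i>c_r$. Then $J_r$ is spanned by the $c_{r+1}$ non-moving vectors, and (P) holds with $\zeta=\ve_i+\vf_i$. For odd $m$ the subspace $K_h$ is self-orthogonal and, since $\gamma_h=\gamma_{h-1}$, has half the dimension of $Z_h$. So we can start with a symplectic basis, and then $\varphi_h$ is an isometry.

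Lift each $\varphi_r$ to an automorphism $\theta_r$ of $L_r$, with $\theta_h$ an anti-isometry if $m$ is odd. Let $\C_r=\TP(\theta_r)$ and $r\le h$. The classes of the words $2\vy$, $\vy\in T_r$, form the preimage of $K_r$ in $L_r[2]$. Hence $\vy\in T_r$ extends to a word $(\vy|\vy')\in T(\C_r)$ exactly when $\vy+R_r\in J_r$. In that case $\vy'$ is unique modulo $T_{r-1}$, and $\vy'\equiv\vy$ modulo $R_r$. So $\dim T(\C_r)=\delta_r+\dim J_r+t_{r-1}$. Since $\log_2|\C_r|=\delta_r+t_r+\delta_{r-1}+t_{r-1}$, we get
\[
\dim T(\C_r)/R(\C_r)=2\dim J_r-\gamma_r+\gamma_{r-1}.
\]
This equals $\gamma_r+\gamma_{r-1}$ if $s=0$, and $c_{r+1}+c_{r-1}$ if $s>0$. In both cases it is the $r$-th coefficient of $f_{m-1,s}$.

Next let $(\vy|\vy')\in T(\C_{r-1})$. By (P), the common class of $\vy$ and $\vy'$ in $K_{r-1}$ is $\partial\zeta$ with $\varphi_r\zeta=\zeta$. Take $(\va|\vb)\in\C_r$ such that $\va$ represents $\zeta$. Then so does $\vb$. Hence $\res(\va|\vb)\equiv(\vy|\vy')$ modulo $R_{r-1}\times R_{r-1}$, which lies in $R(\C_r)$. Therefore $T(\C_{r-1})\subset R(\C_r)$. Notice that the last two paragraphs did not use that $\theta_h$ is an anti-isometry.

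If $m$ is even, then $\A_h$ is self-dual, so $R_h$ is doubly even and $T_h=R_h^\perp$. Also $\one\in T_0\subset R_h$. For $(\vy|\vy')\in T(\C_h)$ it follows that $|\vy|$ is even and $|\vy'|\equiv|\vy|\pmod4$. So $T(\C_h)$ is doubly even, and it lies in its dual $R(\C_{h+1})$. The conditions for the remaining $r$ follow by duality.
\end{proof}

\subsection{Families with binary coordinates}

We say that a family with $\alpha=2^{m-s}$ is of \emph{class} $M(m,s)$ if
\[
R_r=T_r\ \text{ for all }r,\qquad\sum_r\dim(Z_r)X^r=f_{m,s},\qquad\one\in T_s .
\]
Then $\C_1$ is equivalent to $\Ha'_{m,s}$. The binary Reed-Muller family is of class $M(m,0)$.

\begin{prop}\label{p:M}
There is a family of class $M(4,1)$, and one of class $M(m,s)$ whenever $1\le s\le m/2$ and $m-s\ge4$.
\end{prop}
\begin{proof}
Take $\{\A_r\}$ of class $M(m-1,s-1)$, by induction, and $\{\B_r\}$ of class $Q(m-1,s-1)$. Their layers are isomorphic. If $m$ is odd, then $s-1\le h-1$, so $T(\A_{h-1})=R(\A_{h-1})$ is doubly even and contains $\one$. Since $m-s\ge4$, both families have $8\mid\beta$. By Lemma~\ref{l:mid} their middle layers are anti-isometric. So Proposition~\ref{p:glue} gives a family $\{\C_r\}$. The argument below holds for arbitrary isomorphisms $\theta_r$.

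Let $\vy\in T(\A_r)=R(\A_r)$. Take $\va\in\A_r$ with residue $\vy$, and $\vb$ with $(\va|\vb)\in\C_r$. The words of $T(\C_r)$ with first half $\vy$ are the $(\vy|\res(\vb)+\vy')$ with $\vy'\in T(\B_{r-1})$. Hence
\begin{equation}\label{e:T}
\dim T(\C_r)=\dim T(\A_r)+\dim T(\B_{r-1}).
\end{equation}
Given such a $\vy'$, choose $\vb'\in\B_r$ with residue $\vy'$, and $\va'$ with $(\va'|\vb')\in\C_r$. Since $2\vb'\in\B_{r-1}$, we have $2\va'\in\A_{r-1}$. So $\res(\va')\in R(\A_{r-1})$, and we may assume $\res(\va')=\mathbf 0$. This proves that $R(\C_r)=T(\C_r)$.

Let $\rho_r$ be the common dimension of $2L_r$ for $\{\A_r\}$ and $\{\B_r\}$, and let $\gamma_r$ refer to $\{\B_r\}$. In all three families $\dim 2L_r=\dim R_r/T_{r-1}$. By (\ref{e:T}), for $\{\C_r\}$ this dimension is $\rho_r+\rho_{r-1}+\gamma_{r-1}$. By (\ref{e:seq}), $\binom{m-1}r-2\rho_r=\gamma_r+\gamma_{r-1}$. So, for $\{\C_r\}$, we obtain $\dim Z_r=\gamma_r+\gamma_{r-2}$, which is the $r$-th coefficient of $(1+X^2)f_{m-2,s-1}=f_{m,s}$. Finally, $\one\in T(\C_s)$ because $\A_{s-1}\times\B_{s-1}\subset\C_s$.
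\end{proof}

\subsection{The short lengths}

For $m\le2$ the chain formed by $\{\mathbf 0,\vz\}$, the even code and $V$ is a family. So five Hadamard codes remain to be examined.

\begin{prop}\label{p:no}
None of $\Ha_{3,1}$, $\Ha'_{3,1}$, $\Ha'_{4,2}$, $\Ha'_{5,2}$ is the first order code of a family.
\end{prop}
\begin{proof}
For $m\ge3$ the code $\C_1$ is self-orthogonal, so $R_1$ is doubly even. This is impossible for $\Ha_{3,1}$, where $R_1$ has length $4$ and dimension $2$, and for $\Ha'_{3,1}$, where it has length $2$ and dimension $1$. The code $\Ha'_{4,2}$ is generated by $\vz$, $(0101|111102)$ and $(0011|012311)$, and the last two words have inner product $2$.

For $\Ha'_{5,2}$ we have $\beta=12$, and $\C_2$ would be self-dual with distance $8$. Then $R_2$ is doubly even and $R_2^\perp=T_2$ has distance at least $4$. So the coordinates of a random $\vy\in R_2$ are uniform and pairwise independent, and $(12-2|\vy|)^2$ has mean $12$. But $(12-2|\vy|)^2\ge16$ whenever $4$ divides $|\vy|$.
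\end{proof}

\begin{prop}\label{p:63}
The code $\Ha'_{6,3}$ is the first order code of a family.
\end{prop}
\begin{proof}
Take $\{\X_r\}$ of class $M(4,1)$ and $\{\Y_r\}$ of class $Q(4,1)$. By Lemma~\ref{l:mid}, both middle layers have the form $G\perp Z$ with $G\cong\Z_4^2$ and $Z\cong\Z_2^2$. For $\{\Y_r\}$, the group $G$ has a basis $\ve,\vf$ with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $\{\X_r\}$ we have $T_1=\langle1111\rangle$, so $G$ has a basis with Gram matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

For $r\le2$, build $\A_r$ from $\{\X_r\}$ and $\{\Y_r\}$ as in Proposition~\ref{p:M}, except that $\theta_2$ sends this last basis to $\ve,-\vf$ and is an isometry on $Z$. Build $\B_r$ from two copies of $\{\Y_r\}$ as in Proposition~\ref{p:Q} with $(m,s)=(5,2)$, except that $\theta_2$ acts on $G$ by $\ve\mapsto\ve+\vf$, $\vf\mapsto\vf$. By the computations in those proofs, both chains have layers $\Z_2$, $\Z_4^2\times\Z_2$ and $\Z_4^4\times\Z_2^2$.

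In both cases $\ip\vu\vv+\ip{\theta_2\vu}{\theta_2\vv}$ vanishes if $\vu\in Z$. On $G$ it has Gram matrix $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$, where for $\B_2$ we use the basis $\ve,\ve+\vf$. So on each of $\A_2/\A_1$ and $\B_2/\B_1$ the inner product is $2\pi(\vu)\cdot\pi(\vv)$, for a surjection $\pi$ onto $\Z_2^2$ that kills the elements of order two. Any two such surjections from $\Z_4^4\times\Z_2^2$ differ by an automorphism. Hence there is an isomorphism $\psi_2:\A_2/\A_1\to\B_2/\B_1$ compatible with the maps $\pi$, and $\C_2=\TP(\psi_2)$ is self-orthogonal.

Define $\C_0$ and $\C_1$ with arbitrary isomorphisms between the lower layers, and put $\C_{5-r}=\C_r^\perp$ for $r\le2$. Proposition~\ref{p:tp}, applied twice to the codes and twice to their duals, gives all the sizes and distances. Since $\alpha=8$, the code $\C_1$ is equivalent to $\Ha'_{6,3}$.
\end{proof}

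Propositions \ref{p:Q}--\ref{p:63} together give our first main result.

\begin{theo}\label{th:exist}
An additive Hadamard code of binary length $2^m$, $m\ge1$, is the first order code of a family closed under the standard duality if and only if it is not monomially equivalent to one of
\[
\Ha_{3,1},\qquad\Ha'_{3,1},\qquad\Ha'_{4,2},\qquad\Ha'_{5,2}.
\]
For $\Ha_{m,s}$ with $(m,s)\ne(3,1)$, the family can be chosen so that every $\C_r$ has the same type as $\mathcal{RM}_s(r,m)$.
\end{theo}

\section{The number of quaternary families}\label{s4}

In this section $\alpha=0$, $N=2^{m-1}$ and $m\to\infty$. We fix $\Ha=\Ha_{m,s}$ and put $\tau=m-1-2s$ and $I_0=\{2,\dots,m-3\}$. All estimates are uniform in $s$, $r$ and $I\subset I_0$.

Let $\eta_a=\prod_{i=1}^a(1-2^{-i})$ and $\eta=\eta_\infty>1/4$. A binary space of dimension $a+b$ has $2^{ab}\eta_{a+b}/(\eta_a\eta_b)\le2^{ab}/\eta$ subspaces of dimension $a$. The answer will be expressed with
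\begin{gather*}
\Psi=\frac14\sum_{2\le i<j\le m-2}b_ib_j+\frac14\binom{m-2}3-\frac{(m-4)(N-m-1)}2,\\
\vartheta_r=\sum_{j\in\Z,\ j\equiv b_r+m\ (\mathrm{mod}\ 2)}2^{-j^2/4},\qquad
\kappa_s=\prod_{i\ge2s-3}(1+2^{-i}),\\
\Lambda_m=\eta^{4-m}\,2^{\Psi}\prod_{r=2}^h\vartheta_r\prod_{r=2}^{m-3}\binom N{2^{m-1-r}}.
\end{gather*}
We abbreviate $\Lambda=2^{-s(m-4)}\Lambda_m$ and $B_r=2^{-s}\binom N{d_r/2}$.

A random chain has distances larger than the $d_r$. So we count chains together with a word of weight $d_r$ in each $\C_r$. Then we show that this word is almost always unique and of order two.

\subsection{Three lemmas}

On binary vectors of even weight, $q(\vy)=|\vy|/2\bmod2$ is a quadratic form whose polar form is the dot product, and $\ip\vc\vc=2q(\res\vc)$. We use the following standard fact.
\begin{description}
\item[(G)] Inside a space of dimension $M$ with nondegenerate polar form, $q$ takes each value $2^{D-1}$ times on an affine subspace of dimension $D$, with an error of at most $2^{M/2-1}$.
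\end{description}
Indeed, $(\sum(-1)^q)^2\le2^{D+D_0}$, where $D_0\le M-D$ is the dimension of the radical of the subspace.

For $r\in I_0$ put $p=2^{-r}$ and $S_r=NH(p)$, where $H$ is the binary entropy.

\begin{lemm}\label{l:ent}
At most $2^{2S_r}$ vectors of $\Z_4^N$ have weight at most $d_r$, and at most $2^{S_r}(4p(1-p))^{|\vy|/2}$ of them have residue $\vy$. Moreover,
\[
\binom N{d_r/2}\ge\frac{2^{S_r}}{2\sqrt{d_r}},\qquad S_r\le\frac5{12}k_{r^*}.
\]
\end{lemm}
\begin{proof}
The first and third bounds are the usual ones \cite[Ch.~10]{Mac}. For the second, evaluate $(2x)^{|\vy|}(1+x^2)^{N-|\vy|}x^{-d_r}$ at $x^2=p/(1-p)$. For the last one, if $r\le3$ use $H(1/4)<0.82$ and $k_{r^*}\sim2N$. If $4\le r\le h$, use $H(1/16)<0.34$ and $k_{r^*}\ge N$. If $r>h$, then $S_r\le m2^{r^*}$, while the unimodal sequence $b_j2^{-j}$ is $\Omega(m^2)$ for $2\le j\le m/2$.
\end{proof}

\begin{lemm}\label{l:equi}
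Let $D\ni\one$ be a binary linear code of length $N$ with at most $4N$ words. Let $\va$ be a random vector of even weight $w$, where $4\le w\le N/4$. Suppose either that all nonconstant words of $D$ have weight $N/2$, or that their weights lie in $[N/4,3N/4]$ and $w\ge\sqrt N$. Then $\vy\mapsto\va\cdot\vy$ equals any given linear form on $D/\langle\one\rangle$ with probability $(1+O(1/N))\,2/|D|$.
\end{lemm}
\begin{proof}
It is enough to show that $(-1)^{\va\cdot\vy}$ has mean $O(N^{-2})$ for nonconstant $\vy\in D$. This mean is the coefficient of $x^w$ in $(1-x)^{|\vy|}(1+x)^{N-|\vy|}$, divided by $\binom Nw$. In the first case the coefficient is $\pm\binom{N/2}{w/2}$, and $\binom Nw\ge\binom{N/2}{w/2}^2$. In the second case put $\rho=w/(N-w)$. The coefficient is at most $(1+\rho^2)^{N/4}(1+\rho)^{N/2}\rho^{-w}$ in absolute value, and $\binom Nw\ge(1+\rho)^N\rho^{-w}/(N+1)$. The quotient is at most $(N+1)\exp(-w/3)$.
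\end{proof}

\begin{lemm}\label{l:orb}
Let $\X\ni\vz$ be a code with $|\X|\le2^{3m}$. Let $\Gamma$ be the group of automorphisms of $\Z_4^N$ that preserve the inner product and fix $\X$ pointwise. Let $\D$ be a random code with a $\Gamma$-invariant distribution, such that $|\D|$ and $|T(\D)|$ are constant. For $\vu\notin\X$,
\[
\Pr(\vu\in\D)\le
\begin{cases}16\,|\X|\,|\D|\,4^{-N}&\text{if }2\vu\notin\X,\\
8\,|\X[2]|\,|T(\D)|\,2^{-N}&\text{if }2\vu\in\X.\end{cases}
\]
\end{lemm}
\begin{proof}
The probability is the mean of $|\D\cap\Gamma\vu|/|\Gamma\vu|$. If $\vv\in\X^\perp$ and $\ip\vv\vv=2$, then $\vc\mapsto\vc+\ip\vc\vv\vv$ belongs to $\Gamma$. By (G), at least a quarter of each coset of $(\X+\langle\vu\rangle)^\perp$ in $\X^\perp$ satisfies $\ip\vv\vv=2$.

If $2\vu\notin\X$, a quarter of $\X^\perp$ has $\ip\vu\vv=1$. So the orbit contains at least $|\X^\perp|/16$ vectors $\vu+\vv$. If $2\vu\in\X$, half of $\X^\perp$ has $\ip\vu\vv=2$. So the orbit contains at least $|2\X^\perp|/8=2^N/(8|\X[2]|)$ vectors $\vu+2\vv$. In this case the orbit lies in $\vu+2\Z_4^N$, which contains at most $|T(\D)|$ words of $\D$.
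\end{proof}

By Lemmas \ref{l:ent} and \ref{l:orb}, if $|\D|=2^{k_r}$, then the probability that $\D\setminus\X$ contains a word of weight at most $d_r$ is at most
\begin{equation}\label{e:extra}
2^{O(m)}\big(2^{2S_r-k_{r^*}}+2^{S_r}|T(\D)|2^{-N}\big).
\end{equation}

\subsection{Marked chains}

Let $I\subset I_0$. An \emph{$I$-marked chain} is a chain with $\C_1=\Ha$ that has the sizes and the duality of a family, together with vectors $\va_r\in T_r\setminus T_{r-1}$ of weight $d_r/2$, for $r\in I$. No distance condition is imposed. Its \emph{mass} is
\[
\prod_{r\in I_0\setminus I}2^{1-N}\binom N{d_r/2}|T(\C_r)| .
\]
Let $M_I$ be the total mass of the $I$-marked chains. Thus $M_{I_0}$ is just their number.

The marks $\va_r$ are orthogonal to $R(\Ha)$, which has dimension $s+1$. By Lemma~\ref{l:equi}, there are $(1+o(1))\prod_{r\in I}B_r$ tuples of vectors of the required weights with this property.

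\begin{prop}\label{p:up}
We have $M_I=O(\Lambda)$ and $M_{I_0}\le(\kappa_s+o(1))\Lambda$. A single tuple of marks contributes at most $2^{O(m^2)}\Lambda/\prod_{r\in I}B_r$ to $M_I$.
\end{prop}
\begin{proof}
\emph{Step 1: notation.} Choose a free subcode $\Ha_0\subset\Ha$ with residue code $R(\Ha)$. We work in $\Ha_0^\perp/\Ha_0$, which is free of rank $N'=N-2s-2$. In this proof and the next, $R_r$ and $T_r$ are taken modulo $R(\Ha)$, inside the nondegenerate space $R(\Ha)^\perp/R(\Ha)$, and $\delta_r,t_r$ are the reduced dimensions. Thus $\delta_1=0$, $t_1=\tau$ and $t_r=N'-\delta_{r^*}$. A missing mark contributes the factor $B_r2^{-\delta_{r^*}}$ to the mass.

Put $x_r=\delta_r-\delta_{r-1}$ for $2\le r\le m-2$. Then $x_r+x_{m-r}=b_r$ and $\sum x_r=N-m-1$. All the dimensions are determined by
\[
u_r=\gamma_r-\gamma_{r-1}=x_{m-r}-x_r\equiv b_r\pmod 2,\qquad2\le r\le h .
\]
Put $U_r=u_2+\dots+u_r$ and $\mu_r=m-2r$. Completing squares and using $\sum_{r=2}^h\mu_r^2=\binom{m-2}3$, we find
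\begin{equation}\label{e:sq}
\sum_{i<j}x_ix_j-\sum_{r\in I_0}\delta_r=\Psi-\frac14\sum_{r=2}^h(u_r-\mu_r)^2 .
\end{equation}
Let $P_r$ be spanned by $P_1=T_1$ and the marks $\va_j$ with $j\le r$. Its dimension is $p_r=\tau+i_r$, where $i_r=|I\cap[2,r]|$. For $r\le h$ put
\[
E_r=R_r\cap P_r,\quad e_r=\dim E_r,\quad\eps_r=e_r-e_{r-1},\quad e=e_h,\quad g_r=U_r+e_r .
\]
Since $R_r+P_r\subset T_r$, we have $g_r\ge0$. Since $P_{r^*}\subset T_{r^*}$, we have $E_r\perp P_{r^*}$.

\emph{Step 2: chains with given marks, $u_r$ and $E_r$.} We choose the lower half of the chain in four stages.

(a) The space $R_h$ is totally singular and orthogonal to $P_{h^*}$, and it meets $P_{h^*}$ in $E_h$. Add $\delta_h-e$ basis vectors to $E_h$, one at a time. After $i$ steps, the next one is a singular vector in a space of dimension $N'-p_{h^*}-i$. Use (G) and divide by the number $2^{\delta_h(\delta_h-e)}\eta_{\delta_h-e}$ of such extensions giving the same $R_h$. There are at most
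\[
\omega\,\eta^{-1}2^{(\delta_h-e)(N'-p_{h^*}-\delta_h)-\binom{\delta_h-e+1}2}
\]
choices, where $\omega=\prod_{i<\delta_h}\min\{2,1+2^{p_{h^*}+i-N'/2}\}$. As $2\delta_h\le N'-\gamma_h$ and $p_{h^*}\le2m$, we have $\omega\le2^{O(m)}$ always, and $\omega=1+o(1)$ if $\gamma_h\ge6m$.

(b) For $r=h-1,\dots,2$, the space $R_r$ lies between $E_r$ and $R_{r+1}$. If $r^*\in I$, it lies in the hyperplane $R_{r+1}\cap\va_{r^*}^\perp$. There are at most $\eta^{-1}2^{(\delta_r-e_r)(x_{r+1}-[r^*\in I])}$ choices, where $[\,\cdot\,]$ is an indicator.

(c) For $r=h,\dots,2$, the space $T_r$ lies between $R_r+P_r$ and $T_r^+$, where $T_h^+=R_h^\perp$ and $T_r^+=T_{r+1}$ for $r<h$. With $y_r=\dim T_r^+-t_r$, there are at most $\eta^{-1}2^{(t_r-\delta_r-p_r+e_r)y_r}$ choices. Here $y_r=x_{r^*}$, except when $m$ is odd and $r=h$. In that case $y_h=0$ and there is only one choice.

(d) It remains to lift these binary codes; compare \cite{Gab,BM}. A basis of $R_h$ has $2^{\delta_h(N'-t_h)}$ lifts modulo $2T_h$, and self-orthogonality imposes $\binom{\delta_h}2$ independent affine conditions. Then each $\C_r$, $r<h$, can be chosen in $2^{\delta_ry_r}$ ways inside $\C_{r+1}$. So there are exactly $2^{\binom{\delta_h+1}2+\sum_{r\le h}\delta_ry_r}$ lifts.

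We multiply these numbers. There are $m-4$ factors $\eta^{-1}$. When all $e_r$ vanish, the exponent of $2$ is
\[
\delta_h(N'-p_{h^*}-\delta_h)+\sum_{r<h}\delta_r(x_{r+1}-[r^*\in I])+\sum_{r\le h}(t_r-p_r)y_r
=\sum_{i<j}x_ix_j-\sum_{r\in I}\delta_{r^*}.
\]
In general we have to add
\[
\Delta=e(p_{h^*}-\gamma_h)+\sum_{r<h}e_r(u_{r+1}+[r^*\in I])-\binom e2=\sum_{r=2}^h\eps_r(i_{r^*}-U_r)-\binom e2 .
\]
By (\ref{e:sq}), the total mass of these chains is at most
\begin{equation}\label{e:mass}
\frac{\Lambda}{\prod_{r\in I}B_r}\;\omega\,2^{\Delta}\prod_{r=2}^h\frac{2^{-(u_r-\mu_r)^2/4}}{\vartheta_r}.
\end{equation}
Since $U_r\ge-e_r\ge-2m$, we have $\Delta\le O(m^2)$. There are $2^{O(m^2)}$ chains $(E_r)$. This proves the last assertion of the proposition.

\emph{Step 3: averaging over the marks.} Identify $P_{m-3}$ with $P_1\oplus\Z_2^I$, so that $(E_r)$ can be chosen before the marks. Put $\ell=\sum r\eps_r$. The number of chains $(E_r)$ with given dimensions is at most
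\[
\prod_r4^{\eps_r}2^{\eps_r(p_r-e_r)}\le2^{\tau e-\sum\eps_re_r+O(\ell)} .
\]
Fix one of them. Let $\eps'_r$ be the increments of $\dim(E_r\cap P_1)$, and put $e'=\sum\eps'_r$ and $e''=e-e'$. The space $P_1$ is self-orthogonal. So the relations $E_h\perp P_1$ and $(E_r\cap P_1)\perp P_{r^*}$ are linear conditions on the matrix of products between $P_1$ and the marks. The first relation gives $\tau e''$ independent conditions, and the others give $\sum\eps'_r(i_{r^*}-e'')$ more. By Lemma~\ref{l:equi}, for random marks this matrix is uniform up to a factor $1+o(1)$.

Use $\tau\le m$, $i_{r^*}\le m$ and $e'e''\le e^2/4$. The mean over the marks of the sum of $2^\Delta$, over the admissible chains $(E_r)$ with given dimensions, is then at most
\[
(1+o(1))\,2^{\,me-\sum\eps_rg_r-e^2/4+O(\ell)} .
\]

\emph{Step 4: summing over the $u_r$.} Put $v_r=u_r-\mu_r+2\eps_r$. Since $g_r=g_{r-1}+u_r+\eps_r$, with $g_1=0$, we have
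\[
-\tfrac14(u_r-\mu_r)^2+\eps_r(m-g_r)=-\tfrac14v_r^2+\eps_r(2r-g_{r-1}).
\]
Regard the $v_r$ as independent random variables with $\Pr(v_r=j)=2^{-j^2/4}/\vartheta_r$ for $j\equiv b_r+m\pmod2$. They are symmetric, and $\mathbb E\,2^{tv_r}\le2^{ct^2}$ for an absolute constant $c$ and all real $t$. The contribution of $(\eps_r)$ to $M_I/\Lambda$ is at most
\[
(1+o(1))\,2^{O(\ell)-e^2/4}\;\mathbb E\big[\omega\,2^{-\sum\eps_rg_{r-1}};\ \text{all }g_r\ge0\big],
\]
where $g_r=\sum_{j=2}^r(v_j+\mu_j)-e_r$.

If $\gamma_h<6m$, then $\sum v_r\le-m^2/5$, which has probability $2^{-\Omega(m^3)}$. As $\ell=O(m^2)$, these terms add up to $o(1)$. So we may drop $\omega$.

Put $\lambda=m^{-2/3}$. Because $g_{r-1}\ge0$, we may replace $g_{r-1}$ by $\lambda g_{r-1}$ in the exponent, and then forget the constraint. For $3\le r\le h$ we have $\mu_2+\dots+\mu_{r-1}=(r-2)(m-r-1)\ge rm/7$. So the expectation is at most
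\[
2^{(c\lambda^2h+\lambda)e^2-\frac17m^{1/3}\sum_{r\ge3}r\eps_r},\qquad\text{where }c\lambda^2h+\lambda=o(1).
\]
Hence the sequences with $\eps_r>0$ for some $r\ge3$ contribute $o(1)$ in total. The sequence $(e,0,\dots,0)$ contributes $O(2^{O(e)-e^2/4})$. This proves $M_I=O(\Lambda)$.

\emph{Step 5: the main terms.} Let $I=I_0$. By dominated convergence it is enough to treat $(e,0,\dots,0)$ with $e$ fixed. Now all the $E_r$ equal one space $E\subset P_2$, orthogonal to $P_{m-3}$, and $\Delta=-e(u_2-\mu_2)-\binom e2$. Summing (\ref{e:mass}) over the $u_r$ replaces the factors after $\omega$ by $2^{\binom{e+1}2}$.

There are $O(2^{\tau e})$ spaces $E\not\subset P_1$. For each one we need $\va_2\perp P_1$, and $\va_j\perp E$ for $j\ge3$. Given $\va_2$, the second case of Lemma~\ref{l:equi} applies to $T(\Ha)+\langle\va_2\rangle$ and to $\va_j$ for $3\le j\le h$. So the probability is $O(2^{-\tau-(e-1)(m-5)-(h-2)})$, and these spaces contribute $o(1)$.

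A space $E\subset P_1$ is orthogonal to the marks with probability $(1+o(1))2^{-e(m-4)}$. So these spaces contribute
\begin{equation}\label{e:main}
(1+o(1))\frac{\eta_\tau2^{e(\tau-e)}}{\eta_e\eta_{\tau-e}}\,2^{\binom{e+1}2-e(m-4)}=\frac{2^{e(3-2s)-\binom e2}}{\eta_e}+o(1).
\end{equation}
If $e\ge1$ and $\tau<m/2$, both sides are $o(1)$; this also covers $e>\tau$, where there is no such space. By Euler's identity, the main terms on the right add up to $\kappa_s$.
\end{proof}

\begin{prop}\label{p:low}
There are at least $(\kappa_s-o(1))\Lambda$ families with $\C_1=\Ha$ in which every $\C_r$, $r\in I_0$, has exactly one word of weight $d_r$.
\end{prop}
\begin{proof}
Let $I=I_0$ and fix $e$. Take $E\subset P_1$ of dimension $e$, marks orthogonal to $E$, and $u_r$ with $|v_r|\le\sqrt m$ for all $r$. The last restriction removes a fraction $o(1)$ of (\ref{e:main}). The marks are independent modulo $T(\Ha)$, because their weights halve at each step. We have $\gamma_h\ge6m$ and $\gamma_r=O(mr)$. Also $x_r\ge m^2/5$ and $t_r-\dim(R_r+P_r)\ge m/4$.

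We claim that (\ref{e:mass}) is then attained up to a factor $1-o(1)$. In (a), we must avoid the span of $P_{h^*}$ and the previous vectors. This loss and the error in (G) are of relative size $O(2^{-m})$ in total. The estimates for the numbers of subspaces in (b) and (c) have relative error $O(2^{-m/4})$, and (d) is exact. It remains to secure $\va_j\notin T_{j-1}$.

Apply Lemma~\ref{l:orb} with $\X$ generated by $\Ha$ and the $2\va_j$, $j\le h^*$, and with $\D=2R(\C_h)^\perp$. It shows that the marks $\va_j$, $j>h^*$, are independent linear forms on $R_h$, except with probability $2^{O(m)-\delta_h}$. In (b), the marks $\va_j$, $j>r^*$, stay independent on $R_r$, except with probability $2^{O(m)-\delta_r}$. In (c), when $y_r>0$, we have $\va_{r+1}\notin R_r+P_r$, so $\va_{r+1}\in T_r$ with probability at most $2^{-y_r}$. The claim follows.

We now discard the marks for which the support of some $\va_{j+1}$ lies in that of $\va_j$. We also discard those for which some word of $\Ha$ of weight $d_1$ equals $2$ on the support of $\va_2$. A mark of weight $w$ lies in a given set of size at most $2w$ with probability at most $4N(2w/N)^w$, and $4\le w\le N/4$. So only a fraction $o(1)$ is discarded.

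Let $\X$ be generated by $\Ha$ and all the $2\va_j$. A nonzero word of $\X\cap\C_r$ has the form $\vc+\sum_{i\in J}2\va_i$ with $J\subset\{j+1,\dots,r\}$, where either $j=1$ and $\mathbf 0\ne\vc\in\Ha$, or $2\le j\le r$ and $\vc=2\va_j$. Its weight is at least $d_j-d_{j+1}-\dots-d_r=d_r$. Equality with $j<r$ forces one of the discarded configurations. So $2\va_r$ is the only nonzero word of $\X\cap\C_r$ of weight at most $d_r$.

Finally, the set of chains with given marks, $E$ and $u_r$ is invariant under the group of Lemma~\ref{l:orb}. We have $|T(\C_r)|2^{-N}=2^{-(k_{r^*}-\gamma_r)/2}$, and $\gamma_r=\gamma_{r^*}=o(k_{r^*})$. By Lemma~\ref{l:ent}, the probability (\ref{e:extra}) is $2^{-\Omega(m^2)}$ for each $r\in I_0$. So almost all these chains are families in which $2\va_r$ is the only word of weight $d_r$ of $\C_r$. Such a family determines its marks, so it is counted once. We conclude by adding (\ref{e:main}) over $e$.
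\end{proof}

\subsection{The asymptotic formula}

\begin{theo}\label{th:count}
Let $m\to\infty$.
\begin{enumerate}
\item Uniformly for $0\le s\le(m-1)/2$, the number of families with $\C_1=\Ha_{m,s}$ is
\[
(1+o(1))\,\kappa_s\,2^{-s(m-4)}\Lambda_m .
\]
In almost all of them, each of $\C_2,\dots,\C_{m-3}$ has exactly one word of minimum weight.
\item The number of nonequivalent quaternary families of length $2^m$ is
\[
F(m)=(1+o(1))\,\eta^{-2}\,2^{1-m^2}\Lambda_m\sum_{s\in\Z}2^{s(m+3-2s)} .
\]
\end{enumerate}
\end{theo}
\begin{proof}
1. Given a family, let $I$ be the set of $r\in I_0$ such that $\C_r$ has a word $2\va_r$ of weight $d_r$. Choosing such words gives an $I$-marked chain. For $r\in I_0\setminus I$, in increasing order, choose a word $\vc_r\in\C_r$ of weight $d_r$. It has order four. Its residue has even weight greater than $d_r/2$, since $2\vc_r\in\C_r$ and $r\notin I$.

Let $\X$ be generated by $\Ha$, all the $2\va_j$ and the words $\vc_j$ already chosen. Then $\X\cap\C_r\subset\C_{r-1}$, so $\vc_r\notin\X$. The group $\X$ has fewer than $2m-2$ generators, so $|\X[2]|\le N^2$.

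Fix the marks, the earlier words and the dimensions. Consider a random marked chain that contains these words, with no distance condition. We compare the expected number of choices of $\vc_r$ with $2^{-N}\binom N{d_r/2}|T(\C_r)|$, using Lemmas \ref{l:ent} and \ref{l:orb}.

For the choices with $2\vc_r\notin\X$, use $|T(\C_r)|2^{-N}\ge2^{-k_{r^*}/2}$. The ratio is at most $2^{O(m)+S_r-k_{r^*}/2}=2^{-\Omega(k_{r^*})}$.

For the choices with $2\vc_r\in\X$, the ratio is
\[
O\big(\nu N^2\sqrt{d_r}\,(4p(1-p))^{d_r/4+1}\big),
\]
where $p=d_r/(2N)$ and $\nu\le N^2$ is the number of words of $T(\X)$ of weight at most $d_r$. If $d_r=8$, an information set gives $\nu=O(m^8)$, and the ratio is $O(m^8/N)$. If $d_r\ge16$, then $\sqrt{d_r}\,(4p(1-p))^{d_r/4+1}=O(N^{-5})$, and the ratio is $O(1/N)$. For $r=2$ both ratios are $2^{-\Omega(N)}$.

So at most $M_I\cdot O(m^8/N)^{|I_0\setminus I|}$ families have a given $I$. By Proposition~\ref{p:up}, those with $I\ne I_0$ number $o(\Lambda)$, and those with $I=I_0$ number at most $(\kappa_s+o(1))\Lambda$. Together with Proposition~\ref{p:low}, this proves the first statement.

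2. We apply Burnside's lemma to the monomial automorphism group of $\Ha$. By \cite{KV}, its order is $2^{(m-s)^2+s(s+1)}\eta_s\eta_\tau$.

Call an automorphism $g$ \emph{exceptional} if its underlying permutation $\pi$ fixes more than $9N/16$ coordinates. By the description in Section~\ref{s2}, $g$ is determined by its action on the characters of $\Ha$. The characters fixed by $g$ and those inverted by $g$ form two subgroups. If their indices are $a$ and $b$, then $\pi$ fixes at most $(1/a+1/b)N$ coordinates. Also $ab\ge2^{s+1}$, because the intersection of the subgroups consists of real characters. So for an exceptional $g$ we have $\min\{a,b\}\le2$. It follows that there are $2^{O(m)}$ exceptional automorphisms, and only $\pm1$ if $s\ge4$.

We claim that a non-exceptional $g$ fixes at most $2^{-\Omega(N)}\Lambda$ families. By the first part, this bounds the number of families with $2\notin I$. So let $2\in I$. Then $g(2\va_2)$ is a word of $\C_2$ of weight $d_2$.

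Suppose that it lies outside the group generated by $\Ha$ and the $2\va_j$. We adjoin it to $\X$ before choosing the words $\vc_r$; this keeps $|\X[2]|\le N^2$. By (\ref{e:extra}), where $|T(\C_2)|\le2^{k_2}$, the count above is multiplied by $2^{-\Omega(N)}$.

Otherwise $\pi\va_2\in\va_2+T(\Ha)$. Since $\pi$ has at most $25N/32$ cycles, at most $2^{m+25N/32}$ vectors $\va_2$ satisfy this, while $B_2\ge2^{0.81N}$. The last assertion of Proposition~\ref{p:up} now gives the claim.

Therefore, for $s\ge4$, the number of classes with first order code equivalent to $\Ha_{m,s}$ is
\[
(1+o(1))\,\frac{\kappa_s}{\eta_s\eta_\tau}\,2^{1-m^2+s(m+3-2s)}\Lambda_m .
\]
For $s\le3$ it is at most $2^{O(m)}$ times this expression, which is negligible. The sum over $s$ is concentrated near $s=m/4$, where $\kappa_s\to1$ and $\eta_s,\eta_\tau\to\eta$.
\end{proof}

Taking logarithms gives the estimate for $F(m)$ stated in the introduction. Since $\log_2n!=O(m2^m)$, the same estimate holds for the Gray images of the families up to permutations of the binary coordinates.

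The proof of the first statement uses only that the inner product has the form $\sum\pm u_jv_j$, that $\Ha$ is self-orthogonal with $\Ha^\perp$ of distance $4$, and that $q(\vy)=\frac12\sum\pm y_j\bmod2$ vanishes on $T(\Ha)$. For the Kronecker inner product, the sign of a coordinate is given by the parity of the binary digits of its index. The torsion code of $\mathcal{RM}_s(1,m)$ is spanned by $\one$ and some of these digits, so $q$ vanishes on it. Hence the same formula counts the families through $\mathcal{RM}_s(1,m)$ that have the six properties exactly as stated in \cite{PRS}.

\section{Conclusion}\label{s5}

Apart from four short codes, every additive Hadamard code extends to a Reed-Muller family closed under the standard duality. So a signed inner product is needed in the quaternary case only for $(m,s)=(3,1)$, and duality is compatible with mixed alphabets. The number of quaternary families has been determined asymptotically. In particular, the defining properties are very far from determining the codes or their weight distributions.

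Two questions are not settled here. One is the asymptotic number of families with $\alpha\ne0$. The other is whether, for large $m$, some quaternary family has the weight distribution of $RM(r,m)$ at every order $r$.

\end{document}
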